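\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\Dp}{\Delta^+}

\begin{document}

\title[Covariants of a reflection group]{A short proof of the De Concini--Papi theorem on covariants of a reflection group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reflection group, exterior algebra, covariants, Cartan's formula.}
\subjclass[2020]{20F55, 17B20}

\begin{abstract}
Let $W$ be a finite irreducible real reflection group, with reflection representation $V$ and coinvariant algebra $\cH$. De Concini and Papi described $(\bigwedge V\otimes\cH\otimes V)^W$ as a module over $(\bigwedge V\otimes \cH)^W$. We give a short, case-free proof of their theorem. Cartan's homotopy formula yields the Gram matrix of the generators, and the module structure is read off from that matrix.
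\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite reflection group acting irreducibly on a euclidean space of dimension $r$. Denote by $V$ the complexification of this space and by $(-,-)$ the bilinear extension of the scalar product, which identifies $V$ with $V^*$. Let $A$ be the algebra of polynomial functions on $V$. Choose basic invariants, that is, homogeneous generators $\psi_1,\dots,\psi_r$ of $A^W$, of degrees $d_1\le\dots\le d_r$. They generate an ideal $J$ of $A$, with quotient $\cH=A/J$.

We view $\cW=\bigwedge V\otimes A$ as the algebra of polynomial differential forms on $V$, graded so that a linear function has degree $2$ and its differential has degree $1$. Let
\[
\pi:\cW\to\cB=\cW/J\cW=\textstyle\bigwedge V\otimes\cH
\]
be the projection, and put $p_i=\pi(d\psi_i)$. By Solomon's theorem, $\cB^W=\bigwedge(p_1,\dots,p_r)$. We study the $\cB^W$-module
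\[
\cD=\hom_W(V,\cB)=(\cB\otimes V)^W .
\]
The rule
\[
E(\omega\otimes v,\omega'\otimes v')=(v,v')\,\omega\omega'
\]
defines bilinear forms on $\cW\otimes V$ and on $\cB\otimes V$, and the latter takes values in $\cB^W$ on $\cD$. Write
\[
\Lambda=\textstyle\bigwedge(p_1,\dots,p_{r-1}),\qquad i^*=r-i+1 .
\]

We give a new proof of the following result of De Concini and Papi \cite[Theorems 1.1 and 5.1]{DP}. The elements $f_i,u_i\in\cD$ are theirs, and are defined in \eqref{gen} below.

\begin{theorem}\label{main0}
{\bf (1).} The elements $f_i,u_i$, $i=1,\dots,r$, form a basis of $\cD$ over $\Lambda$.

\noindent{\bf (2).} For suitably normalized basic invariants, there are non zero $k_i\in\Q$ with
\begin{equation}\label{anti}
E(f_i,u_{i^*})=k_ip_r,\qquad i=1,\dots,r.
\end{equation}
Multiplication by $p_r$ is self adjoint for $E$ in the graded sense, and for every $i$
\begin{equation}\label{mult}
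p_rf_i=-\sum_{j\ne i}k_j^{-1}E(f_i,u_{j^*})f_j,\qquad
p_ru_i=-\sum_{j\ne i}k_j^{-1}E(f_i,u_{j^*})u_j .
\end{equation}
\end{theorem}

Some normalization is implicit in \cite{DP} too: rescaling the $\psi_i$ rescales the $k_i$, and in type $D_{2n}$ two of the $\psi_i$ have the same degree. If the degrees are distinct, \eqref{anti} and \eqref{mult} hold for all basic invariants, with $k_i\in\C^\times$. For every $W$ one can arrange that all $k_i=1$. Theorem \ref{main} gives a version that requires no normalization.

Reiner and Shepler \cite{RS} proved a form of (1), with other generators, for all well-generated complex reflection groups. The real case of their theorem also follows from our argument; see Remark \ref{RSrem}.

\section{Preliminaries, motivations and plan of the proof}

Theorem \ref{main0} comes from Lie theory. Let $\g$ be a complex simple Lie algebra with Cartan subalgebra $\h$ and Weyl group $W$. Reeder \cite[Conjecture 7.1]{R} conjectured that a small $\g$-module has the same graded multiplicity in $\bigwedge\g$ as its zero weight space has in $\cB$. De Concini, Papi and Procesi \cite{DPP} described $(\bigwedge\g\otimes\g)^\g$ as a module over $(\bigwedge\g)^\g$. Comparing that description with Theorem \ref{main0} gives the conjecture for the adjoint representation, in the stronger form of an isomorphism of modules \cite[Theorem 2.2]{DP}. We recover this isomorphism in Corollary \ref{lie}.

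Returning to an arbitrary $W$, fix a real orthonormal basis $e_1,\dots,e_r$, with coordinates $x_1,\dots,x_r$. Let $\Dp$ consist of one real unit normal to each reflecting hyperplane. For $v\in V$, write $\ell_v=(v,-)\in A$, and let $\partial_v$ be the derivative along $v$. The proof of Theorem \ref{main0} uses only the following classical facts.

\begin{enumerate}
\item[(A)] (Chevalley \cite{Ch}.) $A$ is free over $A^W$, and $\cH$ is the regular representation of $W$. In particular, $\dim\cD=\dim(\bigwedge V\otimes V)=r2^r$.
\item[(B)] (Solomon \cite{So}.) $\cW^W=A^W\otimes\bigwedge(d\psi_1,\dots,d\psi_r)$. Averaging over $W$ gives $\cB^W=\cW^W/\sum_k\psi_k\cW^W=\bigwedge(p_1,\dots,p_r)$.
\item[(C)] (\cite[3.13]{Hu}.) The Jacobian $\det(\partial\psi_i/\partial x_a)$ is a non zero multiple of $\prod_{\alpha\in\Dp}\ell_\alpha$.
\item[(D)] (\cite[Ch.~V, \S6.2]{Bo}, \cite[3.16--3.19]{Hu}.) Let $h$ be the order of a Coxeter element. Then $2|\Dp|=rh$ and $d_i+d_{i^*}=h+2$. Moreover $d_1=2$, $d_r=h$, and $d_i<h$ for $i<r$. A Coxeter element has an eigenvector $z\in V$, with eigenvalue a primitive $h$-th root of unity, that lies on no reflecting hyperplane.
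\end{enumerate}

From \cite{DPP,DP} we take the generators, and the plan of computing $E$ on them and then counting dimensions. In \cite{DP} the computation rests on a Dunkl differential $D$ on $\cW$. One proves $D^2=0$ by a reduction to dihedral groups followed by a calculation in a twisted group algebra. A Leibniz rule, valid modulo terms orthogonal to the invariants, then gives $E(u_i,u_j)=0$. The constants $k_i$ are imported from \cite{DPP}, and type $D_{2n}$ needs separate treatment. The proof of freeness in \cite{RS} uses degree sums computed by the Gutkin--Opdam lemma, together with a linear independence argument.

We need none of these steps. Lemma \ref{cartan} shows that the class in $\cB$ of an invariant form is determined by its contraction with the Euler field. As $E(f_i,u_j)$ is visibly symmetric in $i$ and $j$, this gives all the values of $E$ on the generators at once. The coefficient of $p_r$ in $E$ is then a pairing whose Gram matrix is scalar and invertible. The resulting expansion formula proves both parts of the theorem.

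Some of the ingredients have a history. Formula \eqref{fu} is the counterpart of a formula for $\bigwedge\g$ in \cite[\S2.7]{DPP}. There the symmetry is deduced by differentiating the pairing of two odd generators, and we run that step backwards. The sum over roots in \eqref{sym} is familiar from the WDVV equations \cite{Du,Ve}. Proposition \ref{nondeg} is the non degeneracy of Saito's metric \cite{Sa,SYS}. Proving it with a Coxeter eigenvector is a known idea (compare \cite[Proposition 2.9]{DPP}), and we include the few lines required.

\section{The symmetric side}

Let $\delta$ be contraction with the Euler vector field. It is the odd, $A$-linear, $W$-equivariant derivation of $\cW$ with $\delta(dx_a)=x_a$. Define the \emph{weight} on $\cW$ by giving weight $1$ to each $x_a$ and each $dx_a$.

\begin{lemma}\label{cartan}
If $\omega\in\cW^W$ has weight $n$, then $n\,\pi(\omega)=\pi(d\delta\omega)$.
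\end{lemma}

\begin{proof}
The derivation $d\delta+\delta d$ fixes every $x_a$ and $dx_a$, which gives Cartan's formula $n\omega=d\delta\omega+\delta d\omega$. Since $\delta(d\psi_k)=d_k\psi_k\in J$, fact (B) shows that $\delta(\cW^W)\subset J\cW$. As $d\omega$ is invariant, $\pi(\delta d\omega)=0$.
\end{proof}

We let $d$, $\delta$ and $\pi$ act on $\cW\otimes V$ through the first factor. Set
\begin{equation}\label{gen}
\begin{gathered}
F_i=\sum_{a=1}^r\frac{\partial\psi_i}{\partial x_a}\otimes e_a,\qquad
U_i=\frac2h\sum_{\alpha\in\Dp}\frac{\partial_\alpha\psi_i}{\ell_\alpha}\,d\ell_\alpha\otimes\alpha,\\
f_i=\pi(F_i),\qquad u_i=\pi(U_i).
\end{gathered}
\end{equation}
The polynomial $\partial_\alpha\psi_i$ changes sign under the reflection $s_\alpha$, so it is divisible by $\ell_\alpha$. The summands of $U_i$ do not depend on the sign of $\alpha$, and $W$ permutes them. Thus the gradient $F_i$ and the element $U_i$ both lie in $(\cW\otimes V)^W$. Their coefficients have weight $d_i-1$, while $\deg f_i=2d_i-2$ and $\deg u_i=2d_i-3$.

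These are the generators of \cite[\S4]{DP}. Indeed $(1-s_\alpha)\partial_v\psi_i=2(v,\alpha)\partial_\alpha\psi_i$, so that, as maps $V\to\cW$,
\[
F_i(v)=\partial_v\psi_i,\qquad
U_i(v)=\frac{r}{2|\Dp|}\sum_{\alpha\in\Dp}\frac{d\ell_\alpha}{\ell_\alpha}\,(1-s_\alpha)F_i(v),
\]
which is the definition given there.

\begin{lemma}\label{deltaU}
$\delta U_i=F_i$.
\end{lemma}

\begin{proof}
The symmetric operator $v\mapsto\sum_{\alpha\in\Dp}(v,\alpha)\alpha$ commutes with $W$, hence is a scalar. Its trace is $|\Dp|=rh/2$, so the scalar is $h/2$. Therefore
\[
\delta U_i=\frac2h\sum_{\alpha\in\Dp}\partial_\alpha\psi_i\otimes\alpha
=\sum_a\frac{\partial\psi_i}{\partial x_a}\otimes\frac2h\sum_{\alpha\in\Dp}(e_a,\alpha)\alpha=F_i.\qedhere
\]
\end{proof}

\section{The bilinear form}

Consider the invariant polynomials
\[
g_{ij}=E(F_i,F_j)=\sum_a\frac{\partial\psi_i}{\partial x_a}\frac{\partial\psi_j}{\partial x_a},
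\]
which are homogeneous of polynomial degree $d_i+d_j-2>0$.

\begin{proposition}\label{gram}
For all $i,j$ we have $E(f_i,f_j)=E(u_i,u_j)=0$ and
\begin{equation}\label{fu}
E(f_i,u_j)=E(u_i,f_j)=\frac{\pi(dg_{ij})}{d_i+d_j-2}.
\end{equation}
\end{proposition}

\begin{proof}
Since $g_{ij}\in J$, we have $E(f_i,f_j)=0$. Directly from \eqref{gen},
\begin{equation}\label{sym}
E(F_i,U_j)=\frac2h\sum_{\alpha\in\Dp}\frac{\partial_\alpha\psi_i\;\partial_\alpha\psi_j}{\ell_\alpha}\,d\ell_\alpha=E(U_i,F_j).
\end{equation}
As $\delta$ is an odd derivation, Lemma \ref{deltaU} and \eqref{sym} give
\[
\delta E(F_i,U_j)=g_{ij},\qquad
\delta E(U_i,U_j)=E(F_i,U_j)-E(U_i,F_j)=0 .
\]
Now apply Lemma \ref{cartan} to $E(F_i,U_j)$ and $E(U_i,U_j)$, which are invariant forms of weight $d_i+d_j-2$.
\end{proof}

Express $g_{ij}$ as a polynomial in $\psi_1,\dots,\psi_r$. The map $\pi\circ d$ sends $\psi_k$ to $p_k$ and kills all products of two or more of the $\psi_k$. Hence
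\begin{equation}\label{split}
E(f_i,u_j)=q_{ij}+\kappa_{ij}p_r,\qquad q_{ij}\in\C p_1+\dots+\C p_{r-1},\quad\kappa_{ij}\in\C .
\end{equation}
Comparing degrees, we see that $\kappa_{ij}=0$ unless $d_i+d_j-2=h$, and that in the latter case $q_{ij}=0$. In all cases, $h\kappa_{ij}$ is the coefficient of the monomial $\psi_r$ in $g_{ij}$.

\begin{proposition}\label{nondeg}
The symmetric matrix $K=(\kappa_{ij})$ is invertible.
\end{proposition}

\begin{proof}
Take $z$ as in (D), with eigenvalue $\zeta$. Invariance gives $\psi_k(z)=\zeta^{d_k}\psi_k(z)$, so $\psi_k(z)=0$ for $k<r$. The polynomial degree of $g_{ij}$ lies strictly between $0$ and $2h$, so the only power of $\psi_r$ that can occur as a monomial of $g_{ij}$ is the first. Thus
\[
(g_{ij}(z))=h\,\psi_r(z)\,K .
\]
The determinant of the left hand side is the square of the Jacobian at $z$, which is non zero by (C).
\end{proof}

We say that $K$ is \emph{antidiagonal} if $\kappa_{ij}=0$ whenever $j\ne i^*$. This is automatic when the degrees are distinct, because $d_i+d_j=h+2$ then forces $j=i^*$.

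\begin{lemma}\label{norm}
For every $W$, the basic invariants can be chosen so that $K$ is antidiagonal and $\kappa_{ii^*}=1$ for all $i$.
\end{lemma}

\begin{proof}
Take $\psi_1=\frac12\sum_a x_a^2$. By Euler's identity $g_{1r}=h\psi_r$, so $\kappa_{1r}=1$. Keep $\psi_1$ and $\psi_r$ fixed. For $2<m<h$, let $L_m$ be the span of those $\psi_i$ with $d_i=m$. Then $K$ defines a non degenerate symmetric form on $\bigoplus_m L_m$, under which $L_m$ pairs only with $L_{h+2-m}$. If these two spaces are distinct, choose dual bases in them. If they coincide, use the fact that over $\C$ any two non degenerate symmetric forms of the same dimension are equivalent.
\end{proof}

If $W$ is a Weyl group, and the form and the $\psi_i$ are defined over $\Q$, then each $g_{ij}$ lies in $\Q[\psi_1,\dots,\psi_r]$. So in that case too all the $\kappa_{ij}$ are rational.

\section{The main theorem}

\begin{theorem}\label{main}
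Let the basic invariants be arbitrary, and write $K^{-1}=(\kappa^{ij})$.

\noindent{\bf (1).} The elements $f_i,u_i$, $i=1,\dots,r$, form a basis of $\cD$ over $\Lambda$.

\noindent{\bf (2).} For homogeneous $\xi,\eta\in\cD$ we have $E(p_r\xi,\eta)=(-1)^{\deg\xi}E(\xi,p_r\eta)$. Moreover
\begin{equation}\label{general}
p_rf_i=-\sum_{j,l}q_{il}\kappa^{lj}f_j,\qquad p_ru_i=-\sum_{j,l}q_{il}\kappa^{lj}u_j .
\end{equation}

\noindent{\bf (3).} If $K$ is antidiagonal, then the numbers $k_i=\kappa_{ii^*}$ are non zero, and \eqref{anti} and \eqref{mult} hold.
\end{theorem}

Together with Lemma \ref{norm}, this implies Theorem \ref{main0}.

\begin{proof}
{\bf (1).} Since $\cB^W=\Lambda\oplus\Lambda p_r$, we can define $\langle\xi,\eta\rangle\in\Lambda$ by
\[
E(\xi,\eta)\equiv\langle\xi,\eta\rangle\,p_r\pmod\Lambda .
\]
This pairing is left $\Lambda$-linear in $\xi$. If $\xi=\sum_j(a_jf_j+b_ju_j)$ with $a_j,b_j\in\Lambda$, then Proposition \ref{gram} and \eqref{split} give
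\[
\langle\xi,u_l\rangle=\sum_ja_j\kappa_{jl},\qquad\langle\xi,f_l\rangle=\sum_jb_j\kappa_{jl}.
\]
As $K$ is invertible, $\xi$ determines the $a_j$ and the $b_j$. So the $f_j,u_j$ freely generate a $\Lambda$-submodule of dimension $2r\cdot2^{r-1}$, which is all of $\cD$ by (A). We also obtain, for every $\xi\in\cD$,
\begin{equation}\label{expand}
\xi=\sum_{j,l}\kappa^{lj}\bigl(\langle\xi,u_l\rangle f_j+\langle\xi,f_l\rangle u_j\bigr).
\end{equation}

{\bf (2).} Self adjointness holds because $\cB$ is graded commutative and $p_r$ is odd. Next, $p_r(q_{il}+\kappa_{il}p_r)=-q_{il}p_r$, so Proposition \ref{gram} gives
\[
\langle p_rf_i,u_l\rangle=\langle p_ru_i,f_l\rangle=-q_{il},\qquad
\langle p_rf_i,f_l\rangle=\langle p_ru_i,u_l\rangle=0 .
\]
Taking $\xi=p_rf_i$ and $\xi=p_ru_i$ in \eqref{expand} yields \eqref{general}.

{\bf (3).} The $k_i$ are non zero by Proposition \ref{nondeg}, and the only non zero entries of $K^{-1}$ are $\kappa^{j^*j}=k_j^{-1}$. Since $d_i+d_{i^*}-2=h$, we have $q_{ii^*}=0$, which gives \eqref{anti}. For $j\ne i$ we have $\kappa_{ij^*}=0$, so $q_{ij^*}=E(f_i,u_{j^*})$. Thus \eqref{general} becomes \eqref{mult}.
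\end{proof}

\begin{remark}\label{RSrem}
Part (1) remains true if $U_i$ is replaced by the normalized Hessian $U_i'=dF_i/(d_i-1)$. Indeed $\delta U'_i=F_i$, so Lemma \ref{cartan} gives \eqref{fu} for $u_i'=\pi(U_i')$. Given a relation $\sum_j(a_jf_j+b_ju_j')=0$ over $\Lambda$, pairing with the $f_l$ shows that all $b_j=0$. Pairing with the $u_l'$ then shows that all $a_j=0$.

By (A), the module $(\cW\otimes V)^W$ is free over $A^W$, and its reduction modulo the $\psi_k$ is $\cD$. The graded Nakayama lemma therefore shows that the $F_i,dF_i$ form a basis of $(\cW\otimes V)^W$ over $A^W\otimes\bigwedge(d\psi_1,\dots,d\psi_{r-1})$. This is \cite[Theorem 1.1]{RS} for real groups.
\end{remark}

We end with the application to a simple Lie algebra $\g$. Take $V=\h$ with the Killing form, and identify $A^W$ with $S(\g)^\g$ by Chevalley restriction. Let $E^\wedge$ be the form on $\cD^\wedge=(\bigwedge\g\otimes\g)^\g$ defined in the same way as $E$. The following facts about $\g$ are needed only for the corollary.

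First, $\dim\cD^\wedge=r2^r$ by \cite[Corollary 50]{K}. Second, let $t$ be the transgression map, normalized as in \cite[\S\S2.6--2.7]{DPP}. It is linear and kills products of two invariants of positive degree. The elements $P_i=t(\psi_i)$ have degree $2d_i-1$, and $(\bigwedge\g)^\g=\bigwedge(P_1,\dots,P_r)$. Finally, by the same reference, there are $f_i^\wedge,u_i^\wedge\in\cD^\wedge$, of degrees $2d_i-2$ and $2d_i-3$, such that
\begin{equation}\label{liegram}
\begin{gathered}
E^\wedge(f^\wedge_i,f^\wedge_j)=E^\wedge(u^\wedge_i,u^\wedge_j)=0,\\
E^\wedge(f^\wedge_i,u^\wedge_j)=E^\wedge(u^\wedge_i,f^\wedge_j)=\frac{t(g_{ij})}{d_i+d_j-2}.
\end{gathered}
\end{equation}

\begin{corollary}[{\cite[Corollary 5.2]{DP}}]\label{lie}
Identify $\cB^W$ with $(\bigwedge\g)^\g$ by $p_i\mapsto P_i$. There is an isomorphism of graded modules
\[
\textstyle(\bigwedge\h\otimes\cH\otimes\h)^W\longrightarrow(\bigwedge\g\otimes\g)^\g
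\]
that sends $f_i$ to $f_i^\wedge$ and $u_i$ to $u_i^\wedge$.
\end{corollary}

\begin{proof}
Under this identification $\pi(dg_{ij})$ corresponds to $t(g_{ij})$, since both depend in the same way on the linear part of $g_{ij}$ in the $\psi_k$. So Proposition \ref{gram} and \eqref{liegram} give the same Gram matrix. The proof of Theorem \ref{main} used only this matrix and the dimension $r2^r$, so it applies to $\cD^\wedge$ as well. The two modules thus have corresponding $\Lambda$-bases with the same degrees, and $p_r$ acts on both by \eqref{general}.
\end{proof}

\end{document}
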